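# Uniqueness theorems for discriminant algebras of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** A discriminant algebra attaches to every rank-$n$ algebra a quadratic algebra with the same discriminant, compatibly with isomorphisms and base change. Biesel and Gioia proved that it is unique for $n\le 3$. We prove that in every rank, and over all rings, there is exactly one discriminant algebra that is functorial for norm-preserving homomorphisms. The constructions of Rost, Loos and Biesel–Gioia all have this property. Without assuming functoriality, we prove uniqueness in rank $4$ over all rings, in every rank over seminormal rings, and in every rank for local complete intersection algebras over all rings.

## 1. Introduction

Rings and algebras are commutative and unital, and $n\ge 2$. An $R$-algebra $A$ has *rank $n$* if it is locally free of rank $n$ as a module. Write $A_{R'}=R'\otimes_RA$ and $L_A=\bigwedge^nA$. The discriminant form on $L_A$ is
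$$\delta_A(a_1\wedge\dots\wedge a_n,\ a'_1\wedge\dots\wedge a'_n)=\det\big(\operatorname{Tr}(a_ia'_j)\big).$$
For a quadratic (rank $2$) algebra $E$ we identify $\bigwedge^2E$ with $E/R$. Let $\mathbf{Alg}_n$ be the category of pairs $(R,A)$ with $A$ of rank $n$. A morphism $(R',A')\to(R,A)$ is a ring map $R\to R'$ together with an isomorphism $A_{R'}\cong A'$.

Following [BG2], a *discriminant algebra in rank $n$* assigns to each $(R,A)$ a quadratic $R$-algebra $D(A)$ and an isomorphism $D(A)/R\cong L_A$ identifying the discriminant forms, both naturally on $\mathbf{Alg}_n$. We call an algebra isomorphism $D(A)\to D'(A)$ *strict* if it induces the identity on $L_A$. An isomorphism of discriminant algebras is a natural family of strict isomorphisms.

### Previous results

Discriminant algebras were constructed by Rost for $n=3$ [Ro], and by Loos [Lo] and Biesel–Gioia [BG1] for all $n$. Deligne sketched a related construction in a 2005 letter, described in [BG1]. We write $\Delta$ for the construction of Biesel and Gioia. In [BG2] they proved the following.

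* The constructions of Rost and Loos are isomorphic to $\Delta$. The proofs are explicit computations.
* For $n\le3$ there is a unique discriminant algebra up to unique isomorphism.

Uniqueness in general is raised as an open problem in the introduction of [BG1]. I know of no earlier uniqueness theorem in any rank $n\geq4$, apart from the descriptions in [BG2] for étale algebras and for base rings in which $2$ is a unit or a prime non-zerodivisor.

The uniqueness proof in [BG2] needs $2$ to be a prime non-zerodivisor on a universal family of rank-$n$ algebras. This fails for large $n$, because Hilbert schemes of points have components lying entirely in characteristic $2$ [Je].

### New results

A homomorphism $f:A_1\to A_2$ of rank-$n$ $R$-algebras is *norm-preserving* if $\operatorname{Nm}(f(a))=\operatorname{Nm}(a)$ holds after every base change. Such a map need not be injective or surjective. It preserves characteristic polynomials, hence traces and discriminant forms.

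**Definition.** A *functorial quadratic operation in rank $n$* consists of:

1. for each $(R,A)$, a quadratic $R$-algebra $D(A)$ and an isomorphism $D(A)/R\cong L_A$, natural on $\mathbf{Alg}_n$;
2. for each norm-preserving $f:A_1\to A_2$, a norm-preserving homomorphism $D(f):D(A_1)\to D(A_2)$ inducing $\bigwedge^nf$.

The maps $D(f)$ must extend those given by (1) for isomorphisms, and must respect composition and base change. An isomorphism of such operations is a natural family of strict isomorphisms commuting with all the maps $D(f)$. No condition on discriminants is imposed. If the discriminant forms of $D(A)$ and $A$ always agree, we call $D$ a *functorial discriminant algebra*.

Let $\lambda(D)\in\mathbb Z$ be the discriminant of the quadratic ring $D(\mathbb Z^n)$.

**Theorem A.** *Let $n\ge2$. Two functorial quadratic operations $D,D'$ in rank $n$ are isomorphic if and only if $\lambda(D)=\lambda(D')$, and the isomorphism is then unique. The values of $\lambda$ are exactly the integers congruent to $0$ or $1$ modulo $4$.*

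*In particular, in every rank, $\Delta$ is the unique functorial discriminant algebra up to unique isomorphism.*

The constructions of Rost and Loos are functorial by inspection. So Theorem A contains the comparison theorem of [BG2] (Corollary 5.1).

Our second theorem does not assume functoriality. Call an algebra *based* if it is equipped with a basis whose first element is $1$. Every rank-$n$ algebra has such a basis Zariski-locally. Let $\mathfrak B_r$ be the affine $\mathbb Z$-scheme of based algebras of rank $r$, as in [Po].

An $r$-dimensional algebra over a field is *unobstructed* if $\mathfrak B_r$ is smooth over $\mathbb Z$ at the corresponding point. Local complete intersections are unobstructed. Call a rank-$n$ $R$-algebra $A$ *mild* if, for every map from $R$ to an algebraically closed field $k$ of characteristic $2$, the algebra $A_k$ is a product of algebras each of which is unobstructed or has dimension at most $4$.

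A ring is *seminormal* [Sw] if it is reduced and every solution of $b^3=c^2$ in it has the form $b=a^2$, $c=a^3$. Fields and normal domains are seminormal.

**Theorem B.** *Let $D,D'$ be arbitrary discriminant algebras in rank $n\ge2$. On the full subcategory of $\mathbf{Alg}_n$ consisting of the pairs $(R,A)$ such that $R$ is seminormal or $A$ is mild, there is exactly one natural family of strict isomorphisms $D(A)\to D'(A)$.*

Over a seminormal ring nothing is assumed about $A$. It need not be smoothable or liftable to characteristic zero. Since every algebra of rank at most $4$ is mild, we also obtain the following extension of the uniqueness theorem of [BG2].

**Corollary C.** *In rank $4$ there is a unique discriminant algebra up to unique isomorphism.*

For $n\ge5$ I do not settle uniqueness over all rings without the functoriality hypothesis. By Theorem A, uniqueness up to isomorphism in that generality is equivalent to the assertion that every discriminant algebra extends to norm-preserving homomorphisms.

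The main new ingredient is Proposition 4.3. There is one explicit algebra $B$ of rank $n$ which, after a base change $R\to C$, maps to any given based $R$-algebra by a norm-preserving homomorphism $f$. The determinant of $f$ is nilpotent, but some $R$-linear functional $C\to R$ sends it to $1$. This lets us transfer a divisibility statement from $B$ to all algebras, with no information about the singularities of $\mathfrak B_n$.

## 2. Quadratic algebras

Let $E,E'$ be quadratic $R$-algebras with a given identification $E/R=E'/R$. Suppose this module is free, and let $x\in E$ and $x'\in E'$ lift the same generator. Write $t,t'$ for their traces and $\nu,\nu'$ for their norms. Then $E=R[x]/(x^2-tx+\nu)$, with discriminant $t^2-4\nu$, and similarly for $E'$. The strict isomorphisms $E\to E'$ are the maps $x\mapsto x'+c$ where $c\in R$ satisfies
$$2c=t-t',\qquad c^2+t'c=\nu-\nu'. \tag{1}$$
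These equations say that $x$ and $x'+c$ have the same trace and norm.

Call a scheme *2-reduced* if $2$ is a non-zerodivisor on its structure sheaf and the closed subscheme $2=0$ is reduced. The following is a slight variant of a lemma in [BG2].

**Lemma 2.1.** *Over a 2-reduced scheme, if the identification $E/\mathcal O=E'/\mathcal O$ preserves discriminant forms, then there is exactly one strict isomorphism $E\to E'$.*

*Proof.* Work locally. From $t^2-4\nu=t'^2-4\nu'$ we get $(t-t')^2\equiv0 \pmod 2$. Hence $t-t'=2c$ for a unique $c$. Then $4(c^2+t'c)=t^2-t'^2=4(\nu-\nu')$, which gives (1). ∎

## 3. Splittings

Put $m=n-1$. Let $A$ be a based $R$-algebra with basis $a_0=1,a_1,\dots,a_m$, and let $z=\sum X_ia_i$ be its generic element. A homomorphism from $A$ to a rank-$n$ algebra is norm-preserving if and only if it preserves the norm of $z$.

A *splitting* of $A$ over an $R$-algebra $R'$ is a norm-preserving homomorphism $A_{R'}\to R'^n$. Let $G(A)$ be the quotient of $A^{\otimes n}$ by the ideal generated by the coefficients of the polynomial
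$$z\otimes\dots\otimes z-\operatorname{Nm}(z)\in A^{\otimes n}[X_0,\dots,X_m].$$
Splittings over $R'$ correspond bijectively to $R$-algebra maps $G(A)\to R'$. Thus there is a universal splitting over $G(A)$. The ring $G(A)$ is the $S_n$-closure of Ferrand [Fe] and Bhargava–Satriano [BS]. The next lemma rests on the classical fact that symmetric tensors act on $L_A$ through the norm.

**Lemma 3.1.** *The map $R\to G(A)$ has an $R$-linear retraction. In particular it is injective.*

*Proof.* The projection $\pi:A^{\otimes n}\to L_A$ satisfies $\pi(z^{\otimes n}y)=\operatorname{Nm}(z)\pi(y)$ for all $y\in A^{\otimes n}$. It therefore factors through $G(A)$. Define the retraction $\rho$ by
$$\pi\big(y\cdot(a_0\otimes\dots\otimes a_m)\big)=\rho(y)\,a_0\wedge\dots\wedge a_m .\qquad∎$$

## 4. A triangular algebra that maps to every algebra

In this section, gradings are by $\mathbb N^m$, with standard basis $\varepsilon_1,\dots,\varepsilon_m$. A degree is *squarefree* if it lies in $\{0,1\}^m$. In a graded ring, the components of non-squarefree degree span an ideal. We call the quotient by this ideal the *truncation*, and we call the ring *squarefree* if this ideal is zero.

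Take variables $u_{ij}$ of degree $\varepsilon_i$, for $1\le i\le j\le m$. Let $T$ be the truncation of the quotient of $\mathbb Z[u_{ij}]$ by the relations
$$u_{ij}u_{jk}=u_{ik}u_{jk}\qquad(i<j<k). \tag{2}$$
In $T$, equation (2) holds for all $i\le j\le k$: it is trivial if $j=k$, and both sides vanish if $i=j$.

Let $B$ be the free $T$-module with basis $1,b_1,\dots,b_m$ and with the commutative unital multiplication
$$b_ib_j=u_{ij}b_j\qquad(i\le j).$$
For $i\le j\le k$, each way of multiplying $b_i,b_j,b_k$ gives $u_{ij}u_{jk}b_k$ or $u_{ik}u_{jk}b_k$. So $B$ is associative. It is a based $T$-algebra of rank $n$, graded by $\deg b_i=\varepsilon_i$.

Multiplication by $b_i$ is triangular in the given basis. Reading off the diagonal entries gives
$$\operatorname{Tr}(b_i)=\sum_{j\ge i}u_{ij},\qquad \operatorname{Nm}\Big(X_0+\sum_{i=1}^m X_ib_i\Big)=X_0\prod_{j=1}^m\Big(X_0+\sum_{i=1}^{j}X_iu_{ij}\Big). \tag{3}$$

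**Lemma 4.1.** *Let $A$ be an $R$-algebra that is free of rank $n$. Let $C$ be a squarefree graded $R\otimes_{\mathbb Z}T$-algebra, with $R$ in degree $0$. Suppose that elements $f_i\in C_{\varepsilon_i}\otimes_R A$ satisfy*
$$f_if_j=u_{ij}f_j\quad(i<j),\qquad \operatorname{Tr}(f_i)=\sum_{j\ge i}u_{ij}.$$
*Then $b_i\mapsto f_i$ defines a norm-preserving homomorphism $f:B_C\to A_C$.*

*Proof.* Both $f_i^2$ and $u_{ii}f_i$ vanish for degree reasons, so $f$ is an algebra homomorphism. It preserves the traces of the basis elements, hence all traces.

Since the norm is homogeneous, it remains to compare $\operatorname{Nm}(1+\sum X_ib_i)$ with $\operatorname{Nm}(1+\sum X_if_i)$. In both, the coefficient of $X^\alpha$ lies in $C_\alpha$, so it vanishes unless $\alpha$ is squarefree.

For square matrices $M_i$ and a set of indices $J$, the coefficient of $\prod_{i\in J}X_i$ in $\det(1+\sum X_iM_i)$ is
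$$\sum_{\sigma\in\operatorname{Sym}(J)}\operatorname{sgn}(\sigma)\prod_{\text{cycles }(i_1\dots i_q)\text{ of }\sigma}\operatorname{Tr}(M_{i_1}\cdots M_{i_q}).$$
This standard identity follows for generic matrices over $\mathbb Q$ from $\det=\exp\operatorname{Tr}\log$. It has integer coefficients, so it holds over every ring. Since $f$ preserves products and traces, the squarefree coefficients agree too. ∎

By (3), the relations defining $G(B)$ are homogeneous. So $G(B)$ is graded. Let $H$ be its truncation.

**Lemma 4.2.** *If $c\in G(B)$ and $2c\in T$, then the image of $c$ in $H$ lies in the image of $T$.*

*Proof.* We first show that $H$ is a free abelian group. Let $(y_{i1},\dots,y_{in})$ be the image of $b_i$ under the universal splitting. The elements $y_{ip}$ have degree $\varepsilon_i$, generate $H$ over $T$, and satisfy
$$y_{ip}y_{jp}=u_{ij}y_{jp}\qquad(i<j,\ 1\le p\le n), \tag{4}$$
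$$\sum_p y_{ip}=\sum_{j\ge i}u_{ij}. \tag{5}$$
Let $H'$ be the truncation of the quotient of the polynomial ring $T[y_{ip}]$ by (4) and (5). Lemma 4.1, with $A=\mathbb Z^n$, gives a splitting of $B$ over $H'$. The resulting graded map $G(B)\to H'$ induces an inverse of the natural map $H'\to H$. So $H=H'$.

Use (5) to eliminate the variables $u_{ii}$, which occur in neither (2) nor (4). This presents $H$ as the polynomial ring over $\mathbb Z$ in the $u_{ij}$ with $i<j$ and the $y_{ip}$, modulo (2), (4), and the monomials of non-squarefree degree. As an abelian group, this ideal is spanned by monomials and by differences of two monomials. So the quotient is obtained from the monomial basis by identifying some elements and setting some to zero. It is therefore free.

Now let $\rho:G(B)\to T$ be the retraction of Lemma 3.1. Then $2c=\rho(2c)=2\rho(c)$. Since $H$ is torsion-free, $c$ and $\rho(c)$ have the same image in $H$. ∎

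**Proposition 4.3.** *Let $A$ be a based algebra of rank $n$ over any ring $R$. There exist*

* *a squarefree graded $R\otimes_{\mathbb Z}T$-algebra $C$,*
* *a norm-preserving homomorphism $f:B_C\to A_C$ with $f(b_i)\in C_{\varepsilon_i}\otimes_RA$, and*
* *an $R$-linear map $\ell:C\to R$,*

*such that $\ell(\det f)=1$, where the determinant is taken in the given bases.*

*Proof.* Let $a_0=1,a_1,\dots,a_m$ be the basis of $A$. Let $S$ be the polynomial ring over $R$ in variables $u_{ij}$ for $1\le i<j\le m$ and $v_{ik}$ for $1\le i\le m$, $0\le k\le m$. Give $u_{ij}$ and $v_{ik}$ the degree $\varepsilon_i$. Put
$$f_i=\sum_kv_{ik}a_k\in A_S.$$
Extend each $\xi\in A^\vee=\operatorname{Hom}_R(A,R)$ to an $S$-linear form on $A_S$. Then $\xi\mapsto\xi(f_i)$ identifies $A^\vee$ with the $R$-span of $v_{i0},\dots,v_{im}$.

Let $C$ be the truncation of the quotient of $S$ by the relations (2) and
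$$\xi(f_if_j)=u_{ij}\,\xi(f_j)\qquad(i<j,\ \xi\in A^\vee). \tag{6}$$
Make $C$ a $T$-algebra by setting $u_{ii}=\operatorname{Tr}(f_i)-\sum_{j>i}u_{ij}$. Lemma 4.1 provides $f$.

It remains to construct $\ell$. We define it on $S$, taking it to be zero in every degree other than $\mathbf 1=(1,\dots,1)$.

A *forest* is a pair $(J,p)$, where $J\subseteq\{1,\dots,m\}$ and $p$ assigns to each $i\notin J$ an index $p(i)$ with $i<p(i)\le m$. Starting from any index $i$ and iterating $p$, one reaches an element of $J$, the *root* of $i$. An element of $J$ is its own root. For $j\in J$, let $a(j)\in A$ be the product of the $a_i$ over all $i$ with root $j$.

A monomial of degree $\mathbf 1$ contains exactly one variable of each degree $\varepsilon_i$. So $S_{\mathbf 1}$ is the direct sum, over all forests, of the modules $(A^\vee)^{\otimes J}$. We may therefore define
$$\ell\Big(\prod_{i\notin J}u_{i,p(i)}\prod_{j\in J}\xi_j(f_j)\Big)=\prod_{j\in J}\xi_j\big(a(j)\big).$$

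To see that $\ell$ descends to $C$, it suffices to check each relation (2) or (6) multiplied by a monomial $M$ of complementary degree.

For (2), compare $u_{ij}u_{jk}M$ with $u_{ik}u_{jk}M$. In both forests $p(j)=k$, and they differ only in whether $p(i)$ is $j$ or $k$. Every index has the same root in both, so the values of $\ell$ agree.

For (6), choose linear forms with $\xi(aa')=\sum_q\xi'_q(a)\xi''_q(a')$ for all $a,a'\in A$. Then
$$\xi(f_if_j)M=\sum_q\xi'_q(f_i)\,\xi''_q(f_j)\,M.$$
All these terms belong to one forest, in which $i$ and $j$ are roots. The value of $\ell$ is $\xi\big(a(i)a(j)\big)$ times the contribution of the other roots. The forest of $u_{ij}\xi(f_j)M$ is obtained from this one by removing $i$ from $J$ and setting $p(i)=j$. This replaces $a(j)$ by $a(i)a(j)$ and leaves the other roots unchanged. The values of $\ell$ again agree.

Finally, let $(a_k^\vee)$ be the dual basis. Since $f(1)=1$, we have $\det f=\det\big(a_k^\vee(f_i)\big)_{1\le i,k\le m}$. All its terms belong to the forest with $J=\{1,\dots,m\}$. Hence $\ell(\det f)=\det\big(a_k^\vee(a_i)\big)=1$. ∎

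## 5. Proof of Theorem A

### Existence

Recall from [BG1] that
$$\Delta(A)=(A^{\otimes n})^{\mathrm A_n}\otimes_{(A^{\otimes n})^{\mathrm S_n}}R.$$
The map to $R$ is the Ferrand homomorphism, characterized by $a^{\otimes n}\mapsto\operatorname{Nm}(a)$ after every base change. By [BG1, Theorems 4.1 and 6.1] and [BG2, §2], $\Delta$ is a discriminant algebra. The map $\Delta(A)\to L_A$ sends the sum of the even permutations of $a_1\otimes\dots\otimes a_n$ to $a_1\wedge\dots\wedge a_n$. The standard involution $x\mapsto\operatorname{Tr}(x)-x$ of $\Delta(A)$ is induced by a transposition of tensor factors [BG2, Appendix A].

If $f$ is norm-preserving, then $f^{\otimes n}$ commutes with the Ferrand homomorphisms and induces a map $\Delta(f)$, as in [BG1, §7]. This map induces $\bigwedge^nf$. It commutes with the standard involutions, so it is norm-preserving. Thus $\Delta$ is functorial, and $\lambda(\Delta)=1$.

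The square-zero extension $R\oplus L_A$ is a functorial quadratic operation with $\lambda=0$.

Given a functorial quadratic operation $D$ and an integer $e$, apply Rost's shift [Ro] and replace the product on $D(A)$ by
$$x\star y=xy-e\,\delta_A(\bar x,\bar y),$$
where bars denote classes in $L_A$. This keeps traces and adds $e\,\delta_A(\bar x,\bar x)$ to the norm of $x$. Norm-preserving maps preserve $\delta$, so the result is again functorial. Its invariant is $\lambda(D)-4e$. Hence every integer congruent to $0$ or $1$ modulo $4$ occurs. No other integer has the form $t^2-4\nu$.

### Uniqueness

Isomorphic operations clearly have the same $\lambda$. Suppose conversely that $\lambda(D)=\lambda(D')$. By Lemma 2.1 there is a unique strict isomorphism $D(\mathbb Z^n)\to D'(\mathbb Z^n)$. Use its base changes to identify $D(R^n)$ with $D'(R^n)$ for every ring $R$.

Call a strict isomorphism $\theta:D(A)\to D'(A)$ *adapted* if
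$$D'(\psi)\circ\theta_{R'}=D(\psi)$$
for every $R$-algebra $R'$ and every norm-preserving $\psi:A_{R'}\to R'^n$. We show that each $A$ has exactly one adapted isomorphism.

**Step 1: a candidate over $G(A)$.** Let $A$ be based, let $G=G(A)$, and let $\phi$ be the universal splitting. Choose $x\in D(A)$ and $x'\in D'(A)$ lifting $a_0\wedge\dots\wedge a_m$. The elements $D(\phi)(x)$ and $D'(\phi)(x')$ have the same class in $L_{G^n}$. So their difference
$$c=D(\phi)(x)-D'(\phi)(x')$$
is a scalar, $c\in G$. Since $D(\phi)$ and $D'(\phi)$ preserve traces and norms, $c$ satisfies the equations (1) in $G$. In particular $2c\in R$.

**Step 2: $c$ lies in $R$.** Apply Step 1 also to the based $T$-algebra $B$, with lifts $w\in D(B)$ and $w'\in D'(B)$. This gives $c_B\in G(B)$ with $2c_B\in T$.

Take $C,f,\ell$ from Proposition 4.3. Since $D(f)$ and $D'(f)$ induce $\bigwedge^nf$, there are $s,s'\in C$ with
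$$D(f)(w)=(\det f)\,x+s,\qquad D'(f)(w')=(\det f)\,x'+s'.$$
Over $G\otimes_RC$, the composite $\phi f$ is a splitting of $B$. It is classified by a $T$-algebra map $h:G(B)\to G\otimes_RC$. Compatibility with base change and composition gives
$$h(c_B)=D(\phi f)(w)-D'(\phi f)(w')=c\otimes\det f+1\otimes(s-s').$$

Put $G$ in degree $0$. Then $h$ is graded and its target is squarefree, so $h$ factors through $H$. By Lemma 4.2, $h(c_B)$ lies in the image of $T$, which is contained in $1\otimes C$. Therefore
$$c\otimes\det f\in 1\otimes C .$$
Applying $\mathrm{id}_G\otimes\ell$ gives $c\in R$.

**Step 3: gluing.** By Lemma 3.1, $R\to G$ is injective, so $c$ satisfies (1) in $R$. Hence $\theta_A(x)=x'+c$ defines a strict isomorphism. Every splitting is a base change of $\phi$, so a strict isomorphism $x\mapsto x'+c_0$ is adapted exactly when $c_0=c$. Thus $\theta_A$ is the unique adapted isomorphism.

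Being adapted does not refer to a basis. It is Zariski-local and is preserved by base change and by isomorphisms. So the local isomorphisms glue to a unique adapted $\theta_A$ for every rank-$n$ algebra $A$, and these are natural on $\mathbf{Alg}_n$.

**Step 4: functoriality and uniqueness of $\theta$.** Let $g:A_1\to A_2$ be norm-preserving. To prove that $\theta_{A_2}D(g)=D'(g)\theta_{A_1}$, we may assume $A_2$ is based. Both maps induce $\bigwedge^ng$, so their difference takes values in $R$. Let $\phi$ be the universal splitting of $A_2$. After composition with $D'(\phi)$, both maps become $D(\phi g)$. So the values of the difference vanish in $G(A_2)$, and hence in $R$ by Lemma 3.1.

Thus $\theta$ is an isomorphism of functorial quadratic operations. Any such isomorphism agrees with our identification on $\mathbb Z^n$, by Lemma 2.1. It therefore agrees with it on every $R^n$, so it is adapted and equals $\theta$.

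A functorial discriminant algebra has $\lambda=1$, which gives the last assertion of Theorem A. ∎

**Corollary 5.1** (first proved in [BG2]). *The discriminant algebras of Rost and Loos are isomorphic to $\Delta$.*

*Proof.* We check functoriality, using the definitions recalled in [BG2, §§4–5]. Let $f:A_1\to A_2$ be norm-preserving. It preserves the trace $s_1$ and the quadratic trace $s_2$.

Rost's algebra is a shift, by a multiple of $\delta_A$, of the even Clifford algebra of the form $s_1(a^2)-s_2(a)$ on $A/R$. The map $f$ preserves this form. So it induces a map of even Clifford algebras that commutes with the standard involutions and induces $\bigwedge^3f$.

For even $n$, Loos's algebra is a shift, by a multiple of $\delta_A$, of an algebra structure on $R\oplus L_A$. That structure is defined using a bilinear form $\beta$ with $\beta(a,a)=s_2(a)$. The trace and norm of $a_1\wedge\dots\wedge a_n$ are universal polynomials in the $\beta(a_i,a_j)$. The transition maps between two choices of $\beta$ are likewise given by universal polynomials in their values. If $\beta$ is chosen on $A_2$ and its pullback is used on $A_1$, then $\mathrm{id}\oplus\bigwedge^nf$ is the required map, and it is independent of $\beta$. For odd $n$, apply this to $\mathrm{id}\times f:R\times A_1\to R\times A_2$. ∎

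## 6. The scheme of quartic algebras

Let $P_r\subset \mathrm{GL}_r$ be the stabilizer of the first basis vector. It is smooth over $\mathbb Z$ of relative dimension $r(r-1)$, and it acts on $\mathfrak B_r$ by change of basis. For $r\le3$, the scheme $\mathfrak B_r$ is smooth over $\mathbb Z$ [Po].

The link between quartic algebras and Plücker coordinates is due to Katz over $\mathbb C$ [Ka] and to Bhargava for quartic rings [Bh]. We need it as an isomorphism of schemes over $\mathbb Z$, so we give a proof.

Let $\Pi$ be the ring generated over $\mathbb Z$ by the entries $[\alpha,\beta]$ of an alternating $6\times6$ matrix, subject to the fifteen relations
$$\operatorname{Pf}(\alpha,\beta,\gamma,\zeta):=[\alpha,\beta][\gamma,\zeta]-[\alpha,\gamma][\beta,\zeta]+[\alpha,\zeta][\beta,\gamma]=0.$$
This is the homogeneous coordinate ring of the Grassmannian $\mathrm{Gr}(2,6)$. It is free over $\mathbb Z$, and $\Pi\otimes k$ is a domain of dimension $9$ for every field $k$ [BV, Chapters 4–5].

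**Proposition 6.1.** *There is an isomorphism $\mathfrak B_4\cong\operatorname{Spec}\Pi\times\mathbb A^3$. In particular, $\mathfrak B_4$ is flat over $\mathbb Z$ with geometrically reduced fibres.*

*Proof.* Write the universal multiplication as $e_ae_b=\sum_{l=0}^3\mu_{ab}^le_l$, with $e_0=1$. In $\mathcal O(\mathfrak B_4)$, associativity says that all the elements
$$\langle abc\rangle_d=\sum_{l=0}^3\big(\mu_{ab}^l\mu_{lc}^d-\mu_{ac}^l\mu_{lb}^d\big)$$
vanish. Let $(i,j,k)$ range over the permutations of $(1,2,3)$, and let $\sigma$ be the sign of $(i,j,k)$. Put
$$x_i^k=\mu_{ii}^k,\qquad y_k=\mu_{ij}^k,\qquad g_i^{jk}=\mu_{ij}^j-\mu_{ik}^k,\qquad h_i=\mu_{ii}^i-\mu_{ij}^j-\mu_{ik}^k .$$
Define an alternating matrix, indexed by the unordered pairs $11,22,33,12,13,23$, by
$$[ii,jj]=\sigma y_k,\qquad [ii,ij]=-\sigma x_i^k,\qquad [ii,jk]=\sigma g_i^{jk},\qquad [ij,ik]=\sigma h_i .$$
Expanding gives
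$$\begin{aligned}
\langle iij\rangle_k&=y_kh_i+x_i^kg_j^{ki}+x_i^jx_j^k&&=\operatorname{Pf}(ii,jj,ij,ik),\\
\langle iij\rangle_j-\langle iik\rangle_k&=g_i^{jk}h_i-x_i^kh_k+x_i^jh_j&&=\operatorname{Pf}(ii,jk,ij,ik),\\
\langle kij\rangle_k&=y_kg_k^{ij}+y_jx_j^k-x_i^ky_i&&=\operatorname{Pf}(ii,jj,kk,ij),\\
\langle iij\rangle_i+\langle jik\rangle_k&=y_kh_k+x_i^jx_j^i+g_i^{jk}g_j^{ki}&&=\operatorname{Pf}(ii,jj,ik,jk).
\end{aligned}$$
The four lines account for $6$, $3$, $3$ and $3$ of the Pfaffians, hence for all fifteen. So we obtain a homomorphism
$$\Pi[Z_1,Z_2,Z_3]\to\mathcal O(\mathfrak B_4)$$
sending $Z_1,Z_2,Z_3$ to $\mu_{12}^2,\mu_{23}^3,\mu_{31}^1$.

Its image contains every $\mu_{ab}^l$ with $a,b,l\geq1$. The equations $\langle iij\rangle_j=0$ and $\langle iij\rangle_i=0$ express $\mu_{ii}^0$ and $\mu_{ij}^0$ as polynomials in these. So the homomorphism is surjective.

After tensoring with $\mathbb Q$, the source is a domain of dimension $12$. The target has dimension at least $12$, since the $P_4$-orbit of $\mathbb Q^4$ has finite stabilizer. The kernel therefore vanishes after tensoring with $\mathbb Q$. Since $\Pi$ is torsion-free, the kernel is zero. ∎

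## 7. Proof of Theorem B

Let $D,D'$ be arbitrary discriminant algebras in rank $n$. They commute with localization, so they can also be applied to rank-$n$ algebras over schemes.

### Mild algebras

**Lemma 7.1.** *There is a 2-reduced open subscheme $U\subseteq\mathfrak B_n$ such that a based algebra is mild if and only if its classifying map lands in $U$.*

*Proof.* Put $V_r=\mathfrak B_r$ for $r\le4$. For $r\ge5$, let $V_r$ be the locus where $\mathfrak B_r$ is smooth over $\mathbb Z$. By Section 6, every $V_r$ is flat over $\mathbb Z$ with geometrically reduced fibres.

Given a decomposition $n=r_1+\dots+r_q$, form the product of the universal algebras over $V_{r_1}\times\dots\times V_{r_q}$. Let $Y$ be the $P_n$-torsor of its bases beginning with $1$. Then $Y$ is also flat over $\mathbb Z$ with geometrically reduced fibres, so it is 2-reduced.

The classifying map $Y\to\mathfrak B_n$ is smooth by the infinitesimal criterion. Indeed, along a nilpotent thickening the idempotents lift, the resulting factors are finite projective, and their bases lift. The image of $Y$ is therefore open, and it is 2-reduced by faithful flatness.

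Take $U$ to be the union of all these images and of the locus where $2$ is invertible. By construction, its geometric points are exactly the mild based algebras over algebraically closed fields. ∎

We now argue as in [BG2, §3]. By Lemma 2.1 there is a unique strict isomorphism between $D$ and $D'$ of the universal algebra over $U$. Pulling back gives a strict isomorphism $\theta_A$ for every mild based algebra $A$.

A mild algebra with two bases is classified by a map to $P_n\times U$. This scheme is 2-reduced, so the two pullbacks over it agree by Lemma 2.1. Hence $\theta_A$ is independent of the basis. By gluing, we obtain a natural family $\theta_A$ on all mild algebras. It is the only such family, because every mild algebra is locally pulled back from an affine open subset of $U$.

### Fields

**Lemma 7.2.** *Let $k$ be a field of characteristic $2$, with algebraic closure $\bar k$. Let $A$ be a rank-$n$ $k$-algebra such that the nilradical $\mathfrak n$ of $A_{\bar k}$ has dimension at least $2$. Then $D(A)\cong k[x]/(x^2)$.*

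*Proof.* The discriminant of $A$ is zero, so $D(A)=k[x]/(x^2+\nu)$ for some $\nu\in k$. Suppose that $\nu$ is not a square. Then there is a derivation $\partial:k\to k$ with $\partial\nu\ne0$. Let $\mathcal A$ be the base change of $A$ along
$$k\to K:=\bar k[\epsilon]/(\epsilon^2),\qquad a\mapsto a+\epsilon\,\partial a .$$
Then $D(\mathcal A)=K[x]/(x^2+\nu+\epsilon\,\partial\nu)$. All squares in $K$ lie in $\bar k$, so there is no $K$-algebra map $D(\mathcal A)\to K$. We obtain a contradiction by constructing one, using a Rees algebra.

Choose a basis $e_0=1,e_1,\dots,e_m$ of $A_{\bar k}$ and integers $w_i\ge0$ such that each $\mathfrak n^q$ is spanned by the $e_i$ with $w_i\ge q$. Put $s=\max w_i$ and $w=\sum w_i$. At least two of the $w_i$ are positive, so $w>s$.

Lift the basis to $\mathcal A$, keeping $e_0=1$, and write
$$e_ie_j=\sum_l(\mu_{ij}^l+\epsilon\,\dot\mu_{ij}^l)\,e_l,\qquad \mu_{ij}^l,\ \dot\mu_{ij}^l\in\bar k.$$
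Here $\mu_{ij}^l=0$ unless $w_l\ge w_i+w_j$.

Grade $K[\tau^{\pm1}]$ and $\mathcal A[\tau^{\pm1}]$ by $\deg\tau=-1$. Put $\eta=\epsilon\tau^{-2s}$ and $\Lambda=\bar k[\tau,\eta]\subset K[\tau^{\pm1}]$. Since $\eta^2=0$, the ring $\Lambda$ vanishes in degrees greater than $2s$. The elements $E_i=\tau^{-w_i}e_i$ have degree $w_i$ and satisfy
$$E_iE_j=\sum_l\tau^{w_l-w_i-w_j}\big(\mu_{ij}^l+\tau^{2s}\eta\,\dot\mu_{ij}^l\big)E_l .$$
All the coefficients lie in $\Lambda$. So $\mathcal E=\bigoplus\Lambda E_i$ is a graded $\Lambda$-algebra of rank $n$. Its base change along $\tau\mapsto1$, $\eta\mapsto\epsilon$ is $\mathcal A$.

The grading on $\mathcal E$ is a $\mathbb G_m$-equivariant structure, that is, an isomorphism between two base changes of $\mathcal E$ satisfying a cocycle condition. Since $D$ respects isomorphisms and base change, $D(\mathcal E)$ is a graded $\Lambda$-algebra and $D(\mathcal E)\to L_{\mathcal E}$ is a graded map.

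Lift $E_0\wedge\dots\wedge E_m$ to an element $y\in D(\mathcal E)$ of degree $w$. Then $y^2=\alpha y-\beta$ with $\alpha\in\Lambda_w$ and $\beta\in\Lambda_{2w}$. Since $2w>2s$, we have $\beta=0$. So $y\mapsto0$ defines a $\Lambda$-algebra map $D(\mathcal E)\to\Lambda$. Its base change is a $K$-algebra map $D(\mathcal A)\to K$, which is the desired contradiction. Hence $\nu$ is a square. ∎

Suppose $A$ is an algebra over a field $k$ and is not mild. Then $k$ has characteristic $2$, and $A_{\bar k}$ has a local factor of dimension at least $5$. So Lemma 7.2 applies to both $D$ and $D'$. In (1) we have $t=t'=0$, and $\nu$ and $\nu'$ are squares. Hence (1) has exactly one solution in $k$, and this remains the only solution in every extension field. Let $\theta_A$ be the corresponding strict isomorphism.

We have now defined $\theta_A$ for every rank-$n$ algebra over a field, compatibly with isomorphisms and field extensions.

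### Seminormal rings

We use the following theorem of Swan [Sw, §§2–3]. Let $R\subseteq R'$ be an integral extension of reduced rings that induces a bijection on spectra and isomorphisms on all residue fields. If $R$ is seminormal, then $R'=R$.

Let $R$ be seminormal and let $A$ have rank $n$. The strict isomorphisms $D(A)\to D'(A)$ are represented by a finite $R$-scheme $I$, given locally by the equations (1). For each prime $\mathfrak p$ of $R$, the isomorphism $\theta_{A_{\kappa(\mathfrak p)}}$ gives a $\kappa(\mathfrak p)$-rational point of the fibre of $I$. Let $Z\subseteq I$ be the set of these points.

We claim that $Z$ is closed. Let $V\subseteq\operatorname{Spec}R$ be the locus where $A$ is mild, which is open by Lemma 7.1. Outside $V$, each fibre of $I$ has only one point. So $I\setminus Z$ is contained in the open subscheme $I_V$. Over $V$, the set $Z$ is the image of the section of $I_V\to V$ constructed for mild algebras. A section of a separated morphism has closed image. Thus $I\setminus Z$ is open in $I_V$, hence in $I$.

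Give $Z$ its reduced structure. The map $Z\to\operatorname{Spec}R$ is finite and bijective, and it induces isomorphisms on residue fields. The corresponding ring map is injective because $R$ is reduced. By Swan's theorem, $Z\cong\operatorname{Spec}R$. We obtain a strict isomorphism $\theta_A:D(A)\to D'(A)$ with the prescribed specialization at every prime.

Over a reduced ring, a solution of (1) is determined by its images in the residue fields. It follows that these isomorphisms are natural for morphisms between pairs with seminormal base. It also follows that, over $V$, $\theta_A$ agrees with the isomorphism constructed for mild algebras.

Consider a morphism $(R',A')\to(R,A)$ in the subcategory of Theorem B. If $A$ is mild, then so is $A'$, and naturality is already known. If $R$ is seminormal and $A'$ is mild, then $\operatorname{Spec}R'$ maps into $V$, and naturality follows from the agreement over $V$. The case where both rings are seminormal was just treated. So $\theta$ is natural on the whole subcategory.

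Finally, any natural family of strict isomorphisms agrees with $\theta$ on mild algebras. It also agrees with $\theta$ on the remaining algebras over fields, where there is only one strict isomorphism. By specialization to residue fields, it agrees with $\theta$ over every seminormal ring. This proves Theorem B and Corollary C. ∎
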